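\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\RW}{\operatorname{RW}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\Sticky}{\operatorname{Sticky}}
\newcommand{\Var}{\operatorname{Var}}
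\renewcommand{\Pr}{\operatorname{Pr}}

\title{An Exact Regularity Lemma for Expander Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the 2-state sticky walk is universal among expander walks. For $\lambda\le1/4$, the bits seen by a random walk on any $\lambda$-spectral expander with a balanced labeling can be generated exactly as follows: fix a random $2\lambda$-fraction of the positions to uniform bits, and fill the others, up to signs, with a sticky walk of expansion $\lambda/(1-2\lambda)^2$. Hence for every class of tests closed under restrictions and negations, the sticky walk is the worst expander, up to a factor $1+O(\lambda)$ in the expansion. Earlier reductions to the sticky walk were approximate, and applied only to the sum of the labels.

We deduce optimal error bounds for many classes: $O(\lambda)$ for all halfspaces, $O_d(\lambda\log^{d-1}s)$ for circuits of size $s$ and depth $d$, $O(\lambda\sqrt{\log w})$ for permutation branching programs of width $w$, and $O(\lambda\sqrt k)$ for tests of communication complexity $k$. We also prove two optimal bounds for large alphabets. Symmetric functions of $d$ equally likely labels are fooled with error $O(\lambda\sqrt d)$. Every sum of real-valued labels is within Kolmogorov distance $O(\lambda\log(1/\lambda))$ of the corresponding independent sum, with no condition on moments or weights.
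\end{abstract}

\section{Introduction}

A random walk on an expander is a standard substitute for independent samples, and a basic problem is to determine which tests can tell the two apart \cite{CPT21}. Guruswami and Kumar \cite{GK21} proposed a toy model for this problem: the \emph{$\nu$-sticky walk}, a sequence of bits in which each bit copies its predecessor with probability $\nu$ and is otherwise uniform. Golowich \cite{Gol23} showed that this model describes one statistic of a general expander walk, namely the sum of its labels. In this paper, we show that the model describes the whole sequence of labels, and does so with no error.

\subsection{Main result}

We state the result here for balanced boolean labelings. Section~\ref{sec:statement} treats arbitrary alphabets and label weights.

\begin{theorem}[Main result; informal statement of Theorems~\ref{thm:main} and~\ref{thm:classes}]
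\label{thm:informal}
Let $G$ be a regular $\lambda$-spectral expander with $\lambda\le1/4$, let $\val:V(G)\to\{\pm1\}$ be balanced, and put $\nu=\lambda/(1-2\lambda)^2$. For every $t$, the labels of a length-$t$ walk on $G$ have exactly the following distribution.
\begin{enumerate}
\item Freeze each position independently with probability $2\lambda$, and give the frozen positions independent uniform bits.
\item Choose a sign for each remaining position, from a distribution that depends on $G$ and on the outcome of the first step.
\item Fill the remaining positions with an independent $\nu$-sticky walk, multiplied by these signs.
\end{enumerate}
\end{theorem}

If the sticky walk in the last step is replaced by uniform bits, then the output is uniform. So a test that distinguishes an expander walk from uniform bits can be converted, by fixing and negating inputs, into a test that distinguishes the sticky walk from uniform bits with at least the same advantage.

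Write $\Err_\lambda(\cF)$ for the largest advantage of a test in the class $\cF$ against any $\lambda$-spectral expander, and $\Sticky_\lambda(\cF)$ for the largest advantage against the $\lambda$-sticky walk. The latter is itself a walk on a $\lambda$-spectral expander. Thus every class closed under restrictions and negations satisfies
\begin{equation}
\label{eq:sandwich}
\Sticky_\lambda(\cF)\;\le\;\Err_\lambda(\cF)\;\le\;\Sticky_{\lambda/(1-2\lambda)^2}(\cF).
\end{equation}
In other words, such a class is fooled by all expander walks if and only if it is fooled by the sticky walk. The error is the same, and the expansion changes only by a factor $1+O(\lambda)$.

\subsection{Comparison to prior regularity lemmas}

The Berry-Esseen theorem of Golowich \cite{Gol23} says that, for $\lambda\le1/100$, the sum of $t$ boolean labels is within total variation distance $\lambda/t^{1/2-o(1)}$ of the sum for a sticky walk of matching variance. He interpreted this as a regularity lemma for expanders. Chiclana and Peres \cite{CP22} proved a similar statement for graphs of bounded degree and every $\lambda<1$. Both results come from a central limit theorem, so they concern only symmetric tests.

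Theorem~\ref{thm:informal} is an identity that holds at every length and applies to all tests at once. In exchange, it uses a random restriction of a sticky walk in place of a single sticky walk. It therefore does not give a rate of convergence in $t$, and does not subsume those results.

\subsection{Implications for the pseudorandomness of expander walks}

Ta-Shma \cite{Ta17} used the fact that expander walks fool parity to construct nearly optimal codes. Cohen, Peri and Ta-Shma \cite{CPT21} then showed that they fool all symmetric functions, and the optimal error $O(\lambda)$ was obtained in \cite{CMPPT22,GV22}. For other classes, the known bounds were generally not tight. By (\ref{eq:sandwich}) we need only analyze the sticky walk, which gives the following.

\begin{corollary}
\label{cor:apps}
A walk on a $\lambda$-spectral expander with a balanced boolean labeling fools the following tests $f:\{\pm1\}^t\to\{0,1\}$ with the stated errors, where $s,t,w\ge2$ and $d,k\ge1$.
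\begin{enumerate}
\item $\mathsf{AC}^0$ circuits of size $s$ and depth $d\ge2$: error $O_d(\lambda\log^{d-1}s)$.
\item Polynomials of degree $d$ over $\bF_2$: error $O(\lambda d)$.
\item Read-once branching programs of width $w$: error $O_w(\lambda\log^{w-2}t)$.
\item Permutation branching programs of width $w$: error $O(\lambda\sqrt{\log w})$.
\item Functions of deterministic two-party communication complexity at most $k$ under every partition of the inputs: error $O(\lambda\sqrt k)$.
\item Decision trees of depth $k$ that query arbitrary halfspaces: error $O(\lambda\sqrt k)$. In particular, every halfspace is $O(\lambda)$-fooled.
\end{enumerate}
In all items except possibly the third, the coefficient of $\lambda$ is optimal up to the implied constant.
\end{corollary}

Here branching programs read the labels in the order of the walk. The bound of \cite{CPT21} for $\mathsf{AC}^0$ involves the factor $\log^{2(d-1)}s$. Cohen et al.\ \cite{CMPPT22} showed that this is optimal up to a polynomial, and item~1 determines the exponent. For permutation branching programs, the $\ell_2$ bound of Golowich and Vadhan \cite{GV22} gives error $O(\lambda\sqrt w)$. For balanced bits, item~4 improves the dependence on $w$ exponentially. We know of no earlier bound that covers all halfspaces and is independent of $t$.

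Our regularity lemma needs $\lambda$ to be smaller than the probability of the rarest label. We prove two further results that have no such restriction. The first concerns symmetric functions of $d$ equally likely labels. Golowich and Vadhan \cite{GV22} obtained error $d^{O(d)}\lambda$ and asked about the dependence on $d$. Jeronimo, Mittal and Roy \cite{JMR25} obtained $O(\lambda d)$ in general, and $O(\lambda\sqrt d)$ for certain Cayley graphs. Theorem~\ref{thm:sym} gives the optimal bound $O(\lambda\sqrt d)$ for every expander.

The second concerns sums of arbitrary real labels. A Berry-Esseen theorem can compare such a sum with an independent sum when both are nearly normal. Theorem~\ref{thm:kolm} shows that the two sums are always within Kolmogorov distance $O(\lambda\log(1/\lambda))$, whatever their distribution. The logarithm is necessary.

\subsection{Open questions}
\begin{itemize}
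\item Does a comparison like (\ref{eq:sandwich}) hold for $\lambda>1/4$, perhaps with more than two states?
\item Is there a regularity lemma that is uniform in the label weights? In particular, are halfspaces $O(\lambda)$-fooled uniformly over all biased boolean labelings?
\item Is the exponent $w-2$ in Corollary~\ref{cor:apps} optimal?
\end{itemize}

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and lists the results that we quote. Section~\ref{sec:statement} states our theorems formally, and Section~\ref{sec:overview} sketches the ideas. We prove the regularity lemma in Section~\ref{sec:proof}, its consequences in Section~\ref{sec:apps}, and the bounds for large alphabets in Section~\ref{sec:large}. The examples showing optimality are in Appendix~\ref{app:lower}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and problem setup}
Let $[t]=\{1,\dots,t\}$. For a finite set $V$, we give $\bR^V$ the inner product $\langle u,u'\rangle=\bE_{v\in V}[u(v)u'(v)]$. We write $\1$ for the constant function $1$, and $uu^*$ for the operator $u'\mapsto\langle u,u'\rangle u$. Thus $J=\1\1^*$ is the matrix with all entries $1/|V|$.

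A \emph{$\lambda$-spectral expander} is a doubly stochastic matrix $G\in\bR^{V\times V}$ with $\|G-J\|\le\lambda$. Edges may be weighted and directed. Let $\cG=(G_1,\dots,G_{t-1})$ be a sequence of such matrices. The walk $\RW^t_\cG=(X_1,\dots,X_t)$ starts at a uniform vertex, and moves from $X_i=v$ to $X_{i+1}=v'$ with probability $(G_i)_{v,v'}$. We put $E_i=G_i-J$, so that $E_iJ=JE_i=0$. The walk $\RW_J^t$ consists of independent uniform vertices. We write $\Pr_\cG$ and $\Pr_J$ for the two distributions.

A labeling $\val:V\to\Sigma$ has weights $p_y=\Pr_{v\in V}[\val(v)=y]$. We assume that $q=\min_yp_y$ is positive, and call the labeling \emph{balanced} if $p$ is uniform. The walk \emph{$\epsilon$-fools} $f:\Sigma^t\to\bR$ if $|\bE f(\val(\RW^t_\cG))-\bE f(\val(\RW_J^t))|\le\epsilon$.

A \emph{$\nu$-kernel} is a stochastic matrix $K\in\bR^{\Sigma\times\Sigma}$ with stationary distribution $p$ such that
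\[
\Big|\sum_{y,y'}p_yK(y,y')g(y)g'(y')\Big|\le\nu\|g\|\|g'\|
\]
for all mean-zero $g,g'\in L^2(p)$. It is a Markov chain on the labels themselves with spectral expansion at most $\nu$.

\subsection{Sticky random walk}
For $0\le\nu\le1$, let $\SW_\nu^n$ be the walk of length $n$ on the vertex set $\{\pm1\}$ with transition matrix $(1-\nu)J+\nu I$. This matrix is a $\nu$-spectral expander. If $x\sim\SW_\nu^n$, then $x_1$ and the products $x_ix_{i+1}$ are independent, $x_1$ is uniform, and each product has mean $\nu$. In particular, $\SW_0^n$ is uniform.

\subsection{Classes of tests}
A \emph{class} is a set of functions $f:\{\pm1\}^n\to\bR$, where $n\ge0$ may vary. We write $\hat f(A)=\bE[f(x)\prod_{i\in A}x_i]$ for uniform $x$.

\begin{definition}
A class $\cF$ is \textbf{closed} if it is preserved by negating a variable, and by fixing a variable to a constant. A fixed variable is deleted, and the others keep their order. The class is \textbf{strongly closed} if it is also preserved by identifying two adjacent variables. Its \textbf{adjacent weight} is
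\[
W(\cF)=\sup_{f\in\cF}\sum_i|\hat f(\{i,i+1\})|.
\]
\end{definition}

Let $\Err_\lambda(\cF)$ be the least $\epsilon$ such that every sequence of $\lambda$-spectral expanders, with every balanced labeling by $\pm1$, $\epsilon$-fools every $f\in\cF$. Let $\Sticky_\nu(\cF)=\sup_{f\in\cF}|\bE f(\SW_\nu^n)-\bE f(\SW^n_0)|$. Each class in Corollary~\ref{cor:apps}, taken on at most $t$ variables, is strongly closed.

\subsection{Known Fourier bounds}
The regularity lemma is proved from scratch. The applications use the following results.

\begin{theorem}
\label{thm:levelone}
For $f:\{\pm1\}^n\to\{0,1\}$ with $n\ge2$, the sum $\sum_i|\hat f(\{i\})|$ is
\begin{itemize}
\item $O_d(\log^{d-1}s)$ if $f$ has an $\mathsf{AC}^0$ circuit of size $s$ and depth $d$ \cite{Bop97};
\item $O(d)$ if $f$ has degree $d$ over $\bF_2$ \cite{CHLT19};
\item $O_w(\log^{w-2}n)$ if $f$ has a read-once branching program of width $w\ge2$ \cite{Ste13,SVW17}.
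\end{itemize}
\end{theorem}

\begin{theorem}[\cite{GSTW23}]
\label{thm:gstw}
If $C:\{\pm1\}^n\times\{\pm1\}^n\to\{0,1\}$ has a deterministic protocol with at most $k$ bits of communication, then $\sum_i|\bE[C(x,x')x_ix_i']|=O(\sqrt k)$ for independent uniform $x,x'$.
\end{theorem}

We also use the level-one inequality \cite{OD14}: a set $A\subseteq\{\pm1\}^n$ of density $\alpha$ satisfies $\sum_i\bE[x_i\mid x\in A]^2\le2\ln(1/\alpha)$.

\section{Statement of results}
\label{sec:statement}

\begin{theorem}[Exact regularity lemma]
\label{thm:main}
Let $\cG$ be a sequence of $t-1$ $\lambda$-spectral expanders on $V$, and let $\val:V\to\Sigma$ have weights $p$ with minimum $q$. Put
\[
\delta=\frac\lambda q,\qquad \nu=\frac{\lambda}{(1-\delta)^2},
\]
and suppose that $0<\delta\le1/2$ and $\nu(1/q-1)\le1$. Then there are $\nu$-kernels $K_{a,b,\omega}$, for $1\le a<b\le t$ and $\omega\in\Sigma^{b-a-1}$, such that the following procedure outputs a string $y$ distributed exactly as $\val(\RW_\cG^t)$.
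\begin{enumerate}
\item Choose $S\subseteq[t]$ by including each position independently with probability $1-\delta$.
\item Draw the labels $y_i$ for $i\notin S$ independently from $p$.
\item Draw the label at the first position of $S$, if there is one, independently from $p$. Then, for consecutive elements $a<b$ of $S$ in increasing order, draw $y_b$ from $K_{a,b,\omega}(y_a,\cdot)$, where $\omega=(y_{a+1},\dots,y_{b-1})$.
\end{enumerate}
\end{theorem}

The hypotheses hold whenever $0<\lambda\le q/3$. For balanced bits they hold whenever $0<\lambda\le1/4$. So for any alphabet, and any class closed under restrictions, the theorem reduces arbitrary expanders to Markov chains with $|\Sigma|$ states. For balanced bits, one chain suffices.

\begin{theorem}
\label{thm:classes}
Let $0<\lambda\le1/4$ and $\nu=\lambda/(1-2\lambda)^2$. Every closed class $\cF$ satisfies
\[
\Sticky_\lambda(\cF)\le\Err_\lambda(\cF)\le\Sticky_\nu(\cF).
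\]
If $\cF$ is strongly closed, then $\Err_\lambda(\cF)\le W(\cF)\ln\frac1{1-\nu}$ for $\lambda<1/4$, and
\[
\lim_{\lambda\to0}\frac{\Err_\lambda(\cF)}{\lambda}=W(\cF).
\]
\end{theorem}

\begin{remark}
Some closure assumption is needed. The sticky walk fools the parity of three bits perfectly. Now let $V=\{v\in\{\pm1\}^3:v_1v_2v_3=1\}$ and $\val(v)=v_1$. Let each step rotate the coordinates with probability $\lambda$, and otherwise jump to a uniform vertex. On this $\lambda$-spectral expander, the parity of three consecutive labels has mean $\lambda^2$.
\end{remark}

The next two theorems hold for every $0<\lambda\le1$, every $t$, and every sequence $\cG$ of $\lambda$-spectral expanders.

\begin{theorem}
\label{thm:sym}
Every symmetric $f:\Sigma^t\to[0,1]$ is fooled with error at most $30\lambda/\sqrt q$. For a balanced labeling with $d\ge2$ labels the error is thus $O(\min\{1,\lambda\sqrt d\})$, and this order is optimal.
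\end{theorem}

\begin{theorem}
\label{thm:kolm}
There is an absolute constant $C$ such that for all $\val_1,\dots,\val_t:V\to\bR$ and all $\theta\in\bR$,
\[
\Big|\Pr_\cG\Big[\sum_i\val_i(X_i)\ge\theta\Big]-\Pr_J\Big[\sum_i\val_i(X_i)\ge\theta\Big]\Big|\le C\lambda\log\frac2\lambda.
\]
This order is optimal as $\lambda\to0$, even for $t=2$, an undirected graph, and $\val_1=\val_2$.
\end{theorem}

\section{Proof overview}
\label{sec:overview}

Consider three balanced bits from an expander walk. Their density with respect to the uniform distribution has the form
\[
1+\alpha\,y_1y_2+\alpha'\,y_2y_3+(\gamma+\gamma'y_2)\,y_1y_3,
\]
where $|\alpha|,|\alpha'|\le\lambda$ and $|\gamma|,|\gamma'|\le\lambda^2$. A 2-state chain would have $\gamma=\alpha\alpha'$ and $\gamma'=0$. In general these identities fail, because the middle vertex remembers more than its label.

Now freeze the middle position with probability $\delta$. When it is frozen, positions $1$ and $3$ become neighbors in the chain, and we may give them a correlation that depends on $y_2$. A correlation of $O(\lambda^2/\delta)$ supplies the missing term, and this is at most about $\lambda$ once $\delta$ is a suitable multiple of $\lambda$.

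The same idea works at every distance. Memory across $j$ consecutive positions has strength at most $\lambda(\lambda/q)^j$, while those positions are all frozen with probability $\delta^j$. So $\delta=\lambda/q$ pays for every $j$ simultaneously. To make the accounting exact, we expand both densities as sums over families of disjoint intervals, and match them one interval at a time. We find the kernels by subtracting a rank-one term from each label operator. This resembles Nummelin's splitting of a Markov chain \cite{Num78}, although our remainder is not a nonnegative matrix.

Theorem~\ref{thm:sym} follows from the same interval expansion. Theorem~\ref{thm:kolm} needs a different argument, since $q$ may be arbitrarily small. Replacing one step by $J$ changes the probability of a halfspace by $\beta=O(\lambda\log(1/\lambda))$. The two resulting pieces are independent, so they can be run side by side as one shorter walk on a product graph. Repeating this gives error $O(\beta\log t)$. We then use Markov's inequality for polynomials to show that a well-chosen cut costs only $O(\beta\log^3t/t)$, and these costs are summable.

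\section{Proof of the regularity lemma}
\label{sec:proof}

For $y\in\Sigma$, let $T_y$ be the diagonal matrix with entry $1/p_y$ at the vertices labeled $y$, and $0$ elsewhere. Let $\chi_y=T_y\1-\1$. Then
\begin{equation}
\label{eq:chi}
\chi_y\perp\1,\qquad\|\chi_y\|^2=\frac1{p_y}-1,\qquad\sum_yp_y\,g(y)\chi_y=g\circ\val-\bE_p[g]\,\1
\end{equation}
for every $g:\Sigma\to\bR$. The density of $\val(\RW_\cG^t)$ with respect to the product measure $p^t$ is
\[
h(y)=\langle\1,T_{y_1}G_1T_{y_2}\cdots G_{t-1}T_{y_t}\1\rangle.
\]
For $1\le a<b\le t$, define
\[
\varphi_{a,b}(y)=\langle\chi_{y_a},\,E_aT_{y_{a+1}}E_{a+1}\cdots T_{y_{b-1}}E_{b-1}\,\chi_{y_b}\rangle,
\]
where the matrix product is just $E_a$ if $b=a+1$. Our first lemma is a form of the familiar expansion $G_i=J+E_i$ (see, e.g., \cite{CPT21,GV22}). It holds for every $\lambda$.

\begin{lemma}
\label{lem:expand}
We have $h=\sum_\cB\prod_{[a,b]\in\cB}\varphi_{a,b}$. Here $\cB$ ranges over all families, including the empty one, of pairwise disjoint intervals $[a,b]\subseteq[t]$ with $a<b$.
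\end{lemma}
\begin{proof}
Substitute $G_i=J+E_i$ and expand. In each term, the factors $J=\1\1^*$ cut $[t]$ into intervals, and split the term into one scalar factor per interval. A singleton $\{a\}$ contributes $\langle\1,T_{y_a}\1\rangle=1$. An interval $[a,b]$ with $a<b$ contributes $\langle T_{y_a}\1,E_aT_{y_{a+1}}\cdots E_{b-1}T_{y_b}\1\rangle$. This equals $\varphi_{a,b}(y)$, because $T_y\1=\1+\chi_y$ and $JE_a=E_{b-1}J=0$.
\end{proof}

From now on, assume the hypotheses of Theorem~\ref{thm:main}. Define $M_y$ by
\begin{equation}
\label{eq:split}
T_y=\frac1{1-\delta}\,\chi_y\chi_y^*+M_y.
\end{equation}

\begin{lemma}
\label{lem:norm}
$\|(I-J)M_y(I-J)\|\le1/q$.
\end{lemma}
\begin{proof}
Let $e=T_y\1$. Then $p_yT_y$ is the orthogonal projection onto the functions supported on $\val^{-1}(y)$, and $p_yee^*$ is the orthogonal projection onto the span of $e$. Hence $T_y=ee^*+R$, where $p_yR$ is the orthogonal projection onto the mean-zero functions supported on $\val^{-1}(y)$. The range of $R$ is orthogonal to $\1$ and $e$, and therefore to $\chi_y$. Since $(I-J)e=\chi_y$,
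\[
(I-J)M_y(I-J)=R-\frac\delta{1-\delta}\,\chi_y\chi_y^*.
\]
The two terms are self-adjoint and have orthogonal ranges. Each has norm at most $1/p_y$, by (\ref{eq:chi}) and $\delta\le1/2$.
\end{proof}

For $a<b$ and $\omega=(y_{a+1},\dots,y_{b-1})$, we now define
\begin{align*}
\psi_{a,b}(y)&=\langle\chi_{y_a},\,E_aM_{y_{a+1}}E_{a+1}\cdots M_{y_{b-1}}E_{b-1}\,\chi_{y_b}\rangle,\\
c_{a,b}(y)&=\frac{\psi_{a,b}(y)}{(1-\delta)^2\,\delta^{b-a-1}},\\
K_{a,b,\omega}(y_a,y_b)&=p_{y_b}\,\big(1+c_{a,b}(y)\big).
\end{align*}

\begin{lemma}
\label{lem:kernel}
Each $K_{a,b,\omega}$ is a $\nu$-kernel.
\end{lemma}
\begin{proof}
Fix $a,b,\omega$, and write $c_{a,b}(y)=\langle\chi_{y_a},A\chi_{y_b}\rangle$, where $A$ is the normalized matrix product above. Since $E_i=(I-J)E_i(I-J)$, Lemma~\ref{lem:norm} gives
\[
\|A\|\le\frac{\lambda^{b-a}\,q^{-(b-a-1)}}{(1-\delta)^2\,\delta^{b-a-1}}=\nu.
\]
By (\ref{eq:chi}), $|c_{a,b}|\le\nu(1/q-1)\le1$, so the entries of $K=K_{a,b,\omega}$ are nonnegative. Since $\sum_yp_y\chi_y=0$, its rows sum to $1$ and $p$ is stationary. Finally, for mean-zero $g,g'$, (\ref{eq:chi}) gives
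\[
\Big|\sum_{y,y'}p_yK(y,y')g(y)g'(y')\Big|=|\langle g\circ\val,A(g'\circ\val)\rangle|\le\nu\|g\|\|g'\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:kernel}, the procedure is well defined. Call a pair $a<b$ a \emph{link} of $S$ if $S\cap[a,b]=\{a,b\}$. The density of the output with respect to $p^t$ is
\[
h'=\bE_S\prod_{\text{links }(a,b)\text{ of }S}(1+c_{a,b})
=\sum_\cL\Pr[\text{every pair in $\cL$ is a link of $S$}]\prod_{(a,b)\in\cL}c_{a,b}.
\]
Here $\cL$ ranges over the sets of pairs $a<b$ whose open real intervals $(a,b)$ are pairwise disjoint.

Group the pairs of $\cL$ into maximal chains $(u_0,u_1),(u_1,u_2),\dots,(u_{r-1},u_r)$. The spans $[u_0,u_r]$ of distinct chains are disjoint. Thus choosing $\cL$ is the same as choosing a family $\cB$ as in Lemma~\ref{lem:expand}, together with one chain spanning each of its intervals.

The pairs of a chain are all links exactly when $S\cap[u_0,u_r]=\{u_0,\dots,u_r\}$. This event has probability $(1-\delta)^{r+1}\delta^{u_r-u_0-r}$, and the events for distinct chains are independent. So each chain contributes the factor
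\[
(1-\delta)^{r+1}\delta^{u_r-u_0-r}\prod_{j=1}^rc_{u_{j-1},u_j}=(1-\delta)^{-(r-1)}\prod_{j=1}^r\psi_{u_{j-1},u_j}.
\]
It follows that $h'=\sum_\cB\prod_{[a,b]\in\cB}\varphi'_{a,b}$, where
\[
\varphi'_{a,b}=\sum_{r\ge1}\ \sum_{a=u_0<u_1<\dots<u_r=b}(1-\delta)^{-(r-1)}\prod_{j=1}^r\psi_{u_{j-1},u_j}.
\]
Now substitute (\ref{eq:split}) for each matrix $T_{y_i}$ in the definition of $\varphi_{a,b}$, and expand. Choosing the rank-one term exactly at the positions $u_1,\dots,u_{r-1}$ gives the summand above. Hence $\varphi'_{a,b}=\varphi_{a,b}$, and $h'=h$ by Lemma~\ref{lem:expand}.
\end{proof}

\section{Proofs of the pseudorandomness bounds}
\label{sec:apps}

\subsection{Reduction to the sticky walk}

\begin{proof}[Proof of Theorems~\ref{thm:informal} and~\ref{thm:classes}]
Apply Theorem~\ref{thm:main} with $q=1/2$, and condition on $S$ and on the labels outside $S$. Let $z_1,\dots,z_n$ be the labels in $S$. A $\nu$-kernel on balanced bits multiplies the current bit by an independent sign whose mean lies in $[-\nu,\nu]$. So $z_1$ and the products $z_jz_{j+1}$ are independent, $z_1$ is uniform, and $z_jz_{j+1}$ has some mean $\gamma_j\in[-\nu,\nu]$.

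Choose signs $\sigma_1,\dots,\sigma_n$ so that $\sigma_1=1$ and the products $\sigma_j\sigma_{j+1}$ are independent with means $\gamma_j/\nu$. If $x\sim\SW_\nu^n$ is independent of $\sigma$, then $(\sigma_jx_j)_j$ has the distribution of $z$. This proves Theorem~\ref{thm:informal}.

Given $f\in\cF$, let $g$ be the random function obtained by fixing the variables outside $S$ to their labels, and multiplying the others by $\sigma$. Then $g\in\cF$. If $x$ is uniform, then so is the resulting input to $f$. Therefore
\[
\bE f(\val(\RW_\cG^t))-\bE f(\val(\RW_J^t))=\bE_g\big[\bE g(\SW_\nu^n)-\bE g(\SW_0^n)\big],
\]
which gives $\Err_\lambda(\cF)\le\Sticky_\nu(\cF)$. The inequality $\Sticky_\lambda(\cF)\le\Err_\lambda(\cF)$ holds by definition.

Now let $\cF$ be strongly closed. We adapt an argument of Tal for the coin problem (see \cite{Agr20}). For $f\in\cF$ on $n$ variables, let $\Phi(\rho)=\bE f(\SW_\rho^n)$. For $D\subseteq[n-1]$, let $f_D\in\cF$ be obtained by identifying $x_i$ with $x_{i+1}$ for all $i\in D$. If $D$ contains each element independently with probability $\rho$, then $\Phi(\rho)=\bE_D[\widehat{f_D}(\emptyset)]$.

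The elements $i\notin D$ correspond bijectively to the pairs $j,j+1$ of adjacent variables of $f_D$. For such an $i$,
\[
\widehat{f_{D\cup\{i\}}}(\emptyset)-\widehat{f_D}(\emptyset)=\bE[f_D(x)(1+x_jx_{j+1})]-\bE[f_D(x)]=\widehat{f_D}(\{j,j+1\}).
\]
Differentiating in $\rho$, and using $\Pr[i\notin D]=1-\rho$, we obtain
\[
\Phi'(\rho)=\frac1{1-\rho}\,\bE_D\sum_j\widehat{f_D}(\{j,j+1\}).
\]
Thus $|\Phi'(\rho)|\le W(\cF)/(1-\rho)$. Integration gives $\Sticky_\nu(\cF)\le W(\cF)\ln\frac1{1-\nu}$, and hence $\limsup_{\lambda\to0}\Err_\lambda(\cF)/\lambda\le W(\cF)$.

Conversely, given $f\in\cF$, we can negate variables from left to right so that every $\hat f(\{i,i+1\})$ is nonnegative. Then $\Phi'(0)=\sum_i|\hat f(\{i,i+1\})|$. Hence $\liminf_{\lambda\to0}\Sticky_\lambda(\cF)/\lambda\ge W(\cF)$.
\end{proof}

\subsection{Bounds on the adjacent weight}

\begin{proof}[Proof of the upper bounds in Corollary~\ref{cor:apps}]
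The bounds are trivial if $\lambda>1/8$. Otherwise Theorem~\ref{thm:classes} gives $\Err_\lambda(\cF)\le3\lambda W(\cF)$, so it suffices to bound $W(\cF)$.

\emph{Items 1--3.} Fix the odd-indexed variables of $f$ at random, obtaining $g\in\cF$. For odd $i$ we have $\hat f(\{i,i+1\})=\bE[x_i\,\hat g(\{i+1\})]$, where we keep the original indices. So the odd $i$ contribute at most $\bE\sum_j|\hat g(\{j\})|$. The even $i$ are handled in the same way. Now apply Theorem~\ref{thm:levelone}.

\emph{Item 4.} We use an entropy analogue of the weight argument of \cite{BRRY14}. Let $s_i$ be the state after reading $i$ uniform bits, and let $u_i=\bE[f\mid x_1,\dots,x_i]$. Then $u_{i+1}-u_i=x_{i+1}\Delta_i$, where $\Delta_i$ is a function of $s_i$, and $\sum_i\bE\Delta_i^2\le\Var f\le1/4$. With $m_i=\bE[x_i\mid s_i]$, we have
\[
\hat f(\{i,i+1\})=\bE[x_i\Delta_i]=\bE[m_i\Delta_i].
\]
Each transition is a permutation, so $H(s_i\mid x_i)=H(s_{i-1})$, where entropy is measured in nats. Pinsker's inequality then gives $\bE m_i^2\le2I(x_i;s_i)=2(H(s_i)-H(s_{i-1}))$. These bounds sum to at most $2\ln w$. By Cauchy-Schwarz, $W(\cF)\le\sqrt{(\ln w)/2}$.

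\emph{Item 5.} The pairs $\{i,i+1\}$ form two matchings. For each matching, fix the unmatched variables at random, give the left ends to Alice and the right ends to Bob, and apply Theorem~\ref{thm:gstw}.

\emph{Item 6.} As in item~5, it suffices to show that $\sum_i|\bE[f(x,x')x_ix_i']|=O(\sqrt k)$, where Alice holds $x$ and Bob holds $x'$. Each query of the tree asks whether $u(x)\ge u'(x')$, for some real functions $u,u'$. The players answer it in rounds of three bits. Let $c$ be an attained median of $u$ conditioned on the transcript so far. Alice says whether $u<c$, $u=c$ or $u>c$, and Bob says whether $u'\le c$.

The query remains unanswered only if $u,u'>c$, or if $u<c$ and $u'\le c$. The inputs are independent given the transcript, so this has conditional probability at most $1/2$. The protocol is finite, since each such round shrinks Alice's set of possible inputs. The total number $N$ of rounds is stochastically dominated by a sum of $k$ independent geometric variables of mean $2$, so $\bE[(3/2)^N]\le3^k$. Hence
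\[
\pi_n:=\Pr[N=n]\le3^k(2/3)^n\le0.81^n\qquad\text{for }n>6k.
\]

The function $f\cdot1_{N\le6k}$ has a protocol with $18k$ bits, so it contributes $O(\sqrt k)$ by Theorem~\ref{thm:gstw}. We bound the other leaves one at a time, as in \cite{GRT21}. A leaf is a rectangle whose sides have densities $\alpha,\alpha'$. By Cauchy-Schwarz and the level-one inequality, it contributes at most
\[
2\alpha\alpha'\sqrt{\ln(1/\alpha)\ln(1/\alpha')}\le\alpha\alpha'\ln\frac1{\alpha\alpha'}.
\]
At most $8^n$ leaves have $N=n$. By concavity, they contribute at most $\pi_n\ln(8^n/\pi_n)\le3n\pi_n+\sqrt{\pi_n}$ in total. The sum over $n>6k$ is $O(1)$.
\end{proof}

\section{Proofs of the bounds for large alphabets}
\label{sec:large}

\subsection{Symmetric functions}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sym}]
Functions on $\Sigma^t$ are measured in $L^2(p^t)$. For every $u\in\bR^V$,
\[
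\sum_yp_y\langle\chi_y,u\rangle^2=\Var(\bE[u\mid\val])\le\|u\|^2,\qquad
\sum_yp_y\|T_yu\|^2\le\frac{\|u\|^2}q,\qquad\|\chi_y\|^2\le\frac1q.
\]
Averaging $\varphi_{a,b}^2$ over $y_a,y_{a+1},\dots,y_b$ in this order therefore gives $\|\varphi_{a,b}\|\le(\lambda/\sqrt q)^{b-a}$.

Let $\cB$ be a family of $r\ge1$ disjoint intervals, and let $\ell=\sum_{[a,b]\in\cB}(b-a)$. The product $\varphi_\cB=\prod_{[a,b]\in\cB}\varphi_{a,b}$ has norm at most $(\lambda/\sqrt q)^\ell$, since its factors depend on disjoint sets of variables. It depends on $\ell+r\le2\ell$ variables, and has mean zero in each of the $2r$ endpoint variables separately.

Let $f=\sum_{A\subseteq[t]}f_A$ be the orthogonal (Efron-Stein) decomposition \cite{OD14}. Then $f_A\perp\varphi_\cB$ unless $A$ contains all the endpoints and $|A|\le2\ell$. By symmetry, $\|f_A\|$ depends only on $|A|$. At most a fraction $(j/t)^{2r}$ of the sets of size $j$ contain the endpoints, and $\|f\|\le1$. Hence
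\[
|\langle f,\varphi_\cB\rangle|\le(2\ell/t)^r(\lambda/\sqrt q)^\ell.
\]
There are at most $2^\ell t^r/r!$ families with given $r$ and $\ell$, as we see by choosing the left endpoints and the lengths. By Lemma~\ref{lem:expand}, the error is at most
\[
\sum_{\ell\ge1}\Big(\frac{2\lambda}{\sqrt q}\Big)^\ell\sum_{r\ge1}\frac{(2\ell)^r}{r!}\le\sum_{\ell\ge1}\Big(\frac{2e^2\lambda}{\sqrt q}\Big)^\ell.
\]
If $30\lambda/\sqrt q\le1$, this sum is at most $30\lambda/\sqrt q$. Otherwise the claim is trivial.
\end{proof}

\subsection{Sums of arbitrary labels}

We may assume that $\lambda\le1/4$. Call a set $H=\{v\in V^t:\sum_i\val_i(v_i)\ge\theta\}$ a \emph{halfspace}. Let $\cE(t)$ be the supremum of $\Pr_J[H]-\Pr_\cG[H]$ over all finite $V$, all sequences $\cG$ of $\lambda$-spectral expanders on $V$, and all halfspaces $H\subseteq V^t$. The complement of a halfspace is a halfspace, so $\cE(t)$ also bounds the absolute difference. We have $\cE(1)=0$, and $\cE$ is nondecreasing because we can append steps with label $0$.

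Put $\beta=\lambda(\log_2(1/\lambda)+3)$. Our goal is to show that $\cE(t)=O(\beta)$. Let $\cG^s$ denote $\cG$ with $G_s$ replaced by $J$.

\begin{lemma}
\label{lem:fold}
If $t/2\le s<t$, then $|\Pr_J[H]-\Pr_{\cG^s}[H]|\le\cE(s)$.
\end{lemma}
\begin{proof}
Append steps $J$ with label $0$ until the length is $2s$. The two halves of the walk on $\cG^s$ are independent. So the pairs $(X_i,X_{s+i})$ for $i\in[s]$ form a walk on $V\times V$ with matrices $G_i\otimes G_{s+i}$, and these are $\lambda$-spectral expanders. The set $H$ is a halfspace for the labelings $(v,v')\mapsto\val_i(v)+\val_{s+i}(v')$, and its probability under independent sampling is unchanged.
\end{proof}

\begin{lemma}
\label{lem:cut}
For every $s<t$, we have $|\Pr_\cG[H]-\Pr_{\cG^s}[H]|\le\beta$.
\end{lemma}
\begin{proof}
Let $\zeta$ be independent and uniform on $[0,1)$. Call an event \emph{past} if it is determined by $(X_1,\dots,X_s,\zeta)$, and \emph{future} if it is determined by $(X_{s+1},\dots,X_t)$. For a past event $A$ and a future event $B$,
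\[
|\Pr_\cG[A\cap B]-\Pr_{\cG^s}[A\cap B]|=\big|\langle\Pr[A\mid X_s=\cdot\,],\,E_s\Pr[B\mid X_{s+1}=\cdot\,]\rangle\big|\le\lambda\sqrt{\Pr[A]\Pr[B]}.
\]
Call $\bigcup_j(A_j\cap B_j)$ a \emph{matching event} if the $A_j$ are disjoint past events and the $B_j$ are disjoint future events. By Cauchy-Schwarz, the probability of a matching event changes by at most $\lambda$.

Write $H=\{u\ge u'\}$, where $u=\sum_{i\le s}\val_i(X_i)$ and $u'=\theta-\sum_{i>s}\val_i(X_i)$. Let $F(x)=\Pr[u<x]$ and $\mu(x)=\Pr[u=x]$. Then $Z=F(u)+\zeta\mu(u)$ is uniform on $[0,1)$, and $H=\{Z\ge F(u')\}$. Put $n=\lceil\log_2(1/\lambda)\rceil$, and define the $n$-bit integers
\[
a=\lfloor2^nZ\rfloor,\qquad b=\min\{\lfloor2^nF(u')\rfloor,\,2^n-1\}.
\]
Then $\{a>b\}\subseteq H\subseteq\{a\ge b\}$. The event $\{a=b\}$ is a matching event, and its probability under $\cG^s$ is $2^{-n}\le\lambda$. The event $\{a>b\}$ is a disjoint union of $n$ matching events, indexed by the most significant bit at which $a$ and $b$ differ. So the probability of $H$ changes by at most $(n+1)\lambda+\lambda\le\beta$.
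\end{proof}

Cutting in the middle repeatedly, in the style of \cite{INW94}, these two lemmas give
\begin{equation}
\label{eq:crude}
\cE(t)\le\beta\lceil\log_2t\rceil.
\end{equation}
To remove the dependence on $t$, we first simplify the halfspace. Rounding to quantiles is related to the sandwiching argument of \cite{MZ13}.

\begin{lemma}
\label{lem:round}
For every integer $m\ge2$ there is a halfspace $H'\subseteq H$ with $\Pr_J[H\setminus H']\le t/m$ and
\[
1_{H'}(v)=\sum_\xi c_\xi\prod_{i=1}^tu_{\xi,i}(v_i),
\]
where the functions $u_{\xi,i}$ take values on the complex unit circle and $\sum_\xi|c_\xi|=O((tm)^2)$.
\end{lemma}
\begin{proof}
For $r\in[0,1)$, let $Q_i(r)=\min\{x:\Pr_{v\in V}[\val_i(v)\le x]>r\}$. Let $\val_i'(v)$ be the largest of $Q_i(0),Q_i(1/m),\dots,Q_i((m-1)/m)$ that is at most $\val_i(v)$. Let $H'\subseteq H$ be the halfspace defined by these labelings and $\theta$.

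Under $\Pr_J$ we may realize $\val_i(X_i)$ as $Q_i(r_i)$, for independent uniform $r_i$. The variables $r_i'=(r_i-1/m)\bmod1$ are also independent and uniform, and $\val_i'(X_i)\ge Q_i(r_i')$ unless $r_i<1/m$. Hence $\Pr_J[H']\ge\Pr_J[H]-t/m$.

The set $H'$ is a threshold function of at most $N=tm$ bits, which indicate the values of the $\val_i'$. Every threshold function of $N$ bits has a representation with integer weights and threshold of magnitude $2^{O(N\log N)}$ \cite{MTT61}. Thus $H'=\{L\ge0\}$, where $L(v)=\sum_iL_i(v_i)$, each $L_i$ is integer-valued, and $|L|<R$ for an integer $R=2^{O(N\log N)}$. So $1_{H'}$ is the indicator of an interval of $\bZ_{2R}$, evaluated at $L$. The Fourier coefficients of an interval have absolute sum $O(\log 2R)=O(N^2)$, and every character evaluated at $L$ factors over the coordinates.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:kolm}]
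Let $t\ge2$, and take $H'$ from Lemma~\ref{lem:round} with $m=\lceil t^2/\lambda\rceil$. Let $M=(t/\lambda)^{O(1)}$, $M\ge1$, be an upper bound on $\sum_\xi|c_\xi|$. Let $\Lambda$ be the set of integers in $[t/2,3t/4]$, so that $|\Lambda|\ge t/8$. For $z\in[0,1]$, let $P(z)$ be the probability of $H'$ when $G_s$ is replaced by $J+zE_s$ for every $s\in\Lambda$. This is a polynomial in $z$. Since the probability is linear in each matrix,
\begin{equation}
\label{eq:deriv}
P'(1)=\sum_{s\in\Lambda}\big(\Pr_\cG[H']-\Pr_{\cG^s}[H']\big).
\end{equation}
We bound this derivative by the polynomial method (compare \cite{CGTV24}).

For $z\in[0,1]$, the modified matrices are $\lambda$-spectral expanders. So (\ref{eq:crude}) gives $|P(z)-\Pr_J[H']|\le\beta\lceil\log_2t\rceil$.

For complex $z$ with $|z|\le1/\lambda$, we have $\|J+zE_s\|\le1$. The term $\prod_iu_{\xi,i}$ contributes $c_\xi\langle\1,A\1\rangle$ to $P(z)$, where $A$ is a product of contractions and diagonal unitary matrices. Hence $|P(z)|\le M$ on this disc. By Cauchy's estimate, the coefficient of $z^r$ has magnitude at most $M\lambda^r$.

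Let $D=\lceil2\ln M/\ln(1/\lambda)\rceil+1=O(\log t)$. Since $\lambda\le1/4$, we have $r\lambda^r\le\lambda^{r/2}/2$, and so
\[
\sum_{r>D}rM\lambda^r\le M\lambda^{(D+1)/2}\le\lambda.
\]
Truncating $P$ to degree $D$ thus changes both $P$ and $P'$ by at most $\lambda$ on $[0,1]$. Markov's inequality states that $\max_{[0,1]}|g'|\le2D^2\max_{[0,1]}|g|$ for every polynomial $g$ of degree at most $D$. Applying it to the truncation of $P-\Pr_J[H']$ gives
\[
|P'(1)|\le2D^2\big(\beta\lceil\log_2t\rceil+\lambda\big)+\lambda=O(\beta\log^3t).
\]

By (\ref{eq:deriv}), some $s\in\Lambda$ satisfies $\Pr_\cG[H']\ge\Pr_{\cG^s}[H']-O(\beta\log^3t/t)$. Lemmas~\ref{lem:fold} and~\ref{lem:round} then give
\[
\Pr_\cG[H]\ge\Pr_\cG[H']\ge\Pr_J[H]-\frac\lambda t-\cE(s)-O\Big(\frac{\beta\log^3t}t\Big).
\]
Therefore $\cE(t)\le\cE(\lfloor3t/4\rfloor)+O(\beta\log^3t/t)$. Iterate this inequality until the length is $1$. The lengths decrease geometrically, so the error terms sum to $O(\beta)$.
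\end{proof}

\appendix
\section{Omitted proofs}
\label{app:lower}

\begin{proof}[Optimality in Corollary~\ref{cor:apps}]
By Theorem~\ref{thm:classes}, it suffices to bound $W(\cF)$ from below. We may take $t$ and the parameter of the class to be large. Suppose that $g:\{\pm1\}^n\to\{\pm1\}$ agrees with majority on a $0.99$ fraction of inputs. By Cauchy-Schwarz,
\[
\sum_i\hat g(\{i\})=\bE\Big[g(z)\sum_iz_i\Big]\ge\bE\Big|\sum_iz_i\Big|-2\sqrt{0.01\,n}=\Omega(\sqrt n).
\]
The test $f(x)=\frac12(1+g(x_1x_2,\dots,x_{2n-1}x_{2n}))$ has $\hat f(\{2i-1,2i\})=\hat g(\{i\})/2$. So any class containing $f$ has adjacent weight $\Omega(\sqrt n)$.

For items 4--6, let $g$ be majority. Every function of $2n$ bits lies in these classes with $w=4^n$ or $k=2n$.

For item~2, let $2^r\le d<2^{r+1}$, and let $n$ be a small constant times $4^r$. The Hamming weight lies in a fixed window of $2^r$ integers with probability $0.99$, so we may take $g$ to depend only on the weight modulo $2^r$. By Lucas's theorem, $g$ then has degree less than $2^r$ over $\bF_2$. The substitution defining $f$ is linear over $\bF_2$.

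For item~1, there are depth-$d$ circuits of size $s_0=\exp(O_d(n^{1/(2d-2)}))$ that agree with majority on a $0.999$ fraction of inputs \cite{OW07,Ama09}. Replace each bottom gate that reads more than $\log_2(1000s_0)$ distinct variables by its more likely value. This changes the output on at most a $0.001$ fraction of inputs. After the substitution, each bottom gate depends on $O(\log s_0)$ bits. We can write it as a CNF or DNF of size $s_0^{O(1)}$ and merge it with the layer above. So $f$ has depth $d$ and size $s=\exp(O_d(n^{1/(2d-2)}))$, and $\sqrt n=\Omega_d(\log^{d-1}s)$.
\end{proof}

\begin{proof}[Optimality in Theorem~\ref{thm:sym}]
We follow the boolean case in \cite{GV22}, and may assume that $\lambda\le1/2$. Take $V=\Sigma$ and $G=(1-\lambda)J+\lambda I$. By the central limit theorem for finite Markov chains, the normalized label counts of $\RW_J^t$ and $\RW_G^t$ converge to spherical Gaussians in dimension $d-1$. Their variances have ratio $(1+\lambda)/(1-\lambda)$. A threshold on the Euclidean norm distinguishes these Gaussians with advantage $\Omega(\min\{1,\lambda\sqrt d\})$, and it defines a symmetric test.
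\end{proof}

\begin{proof}[Optimality in Theorem~\ref{thm:kolm}]
The example is a discrete Hilbert transform, as in the study of triangular truncation \cite{KP70}. Let $N=\lfloor3/\lambda\rfloor$, $V=\{0,\dots,N-1\}$ and $\val(v)=v$. Put $c_r=\cot(\pi r/N)$ if $N\nmid r$, and $c_r=0$ otherwise. Define $G_{v,v'}=(1+\lambda c_{v+v'})/N$.

Since $|c_r|\le N/\pi$ and $c_{N-r}=-c_r$, the matrix $G$ is symmetric and doubly stochastic. Up to a permutation of columns, $G-J$ is circulant. The classical identity $\sum_{r=1}^{N-1}c_r\sin(2\pi jr/N)=N-2j$, valid for $0<j<N$, shows that its singular values are $0$ and $\lambda|1-2j/N|$. So $G$ is a $\lambda$-spectral expander.

For $0\le r<N$, exactly $N-1-r$ pairs satisfy $v+v'=N+r$. Hence the error for the test $X_1+X_2\ge N$ is
\[
\frac\lambda{N^2}\sum_{r=1}^{N-1}(N-1-r)c_r=\frac\lambda{N^2}\sum_{1\le r<N/2}(N-2r)c_r\ge\frac\lambda8\sum_{1\le r\le N/4}\frac1r=\Omega\Big(\lambda\log\frac1\lambda\Big),
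\]
where we used $c_r\ge N/(4r)$ for $1\le r\le N/4$.
\end{proof}

\end{document}
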